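\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mL}{\mathbb L}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\sM}{\mathscr M}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{|\mspace{-1mu}|\mspace{-1mu}|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[SDEs with supercritical drift and divergence]{The optimal range of weak solvability for SDEs with supercritical drift and supercritical divergence}
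\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhao proved that $\mathrm dX_t=b(t,X_t)\mathrm dt+\sqrt2\,\mathrm dW_t$ has a weak solution from every starting point when $b\in L^{q_1}_tL^{p_1}_x$, $(\dv b)^-\in L^{q_2}_tL^{p_2}_x$ and $\frac d{p_i}+\frac2{q_i}<2$. We show that the divergence may itself be supercritical, and we determine all admissible exponents in $[1,\infty]^4$. Weak solutions exist for all such drifts and all starting points if and only if either $p_1>d$ and $\frac d{p_1}+\frac1{q_1}\le1$, or $p_2>\frac d2$ and, for some $\beta\in[1,2)$,
\[
\tfrac d{p_1}+\tfrac\beta{q_1}\le\beta,\qquad \tfrac d{p_2}+\tfrac\beta{q_2}\le2 .
\]
Throughout this range there is a strong Markov family of solutions.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$. The stochastic Lagrangian path of a Borel velocity field $b:\R_+\times\R^d\to\R^d$ is described by the equation
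\begin{equation}\label{SDE}
X_t=x+\int_s^tb(r,X_r)\dif r+\sqrt2\,(W_t-W_s),\qquad t\ge s .
\end{equation}
A \emph{weak solution} from $(s,x)$ consists of a filtered probability space $(\Omega,\sF,(\sF_t),\bP)$, an $(\sF_t)$-Brownian motion $W$ and a continuous adapted process $X$ such that, almost surely, the integral in \eqref{SDE} converges absolutely and \eqref{SDE} holds for all $t\ge s$. We study the following question. How much integrability of the velocity $b$ and of the compression rate $(\dv b)^-$ guarantees a weak solution from \emph{every} starting point?

Write $\mL^p_q=L^q_tL^p_x$. For a function space $E$, the statement $(\dv b)^-\in E$ means that $-\dv b\le V$ in the sense of distributions for some nonnegative $V\in E$. Under parabolic scaling, $b\in\mL^p_q$ is critical when $\frac dp+\frac2q=1$, and $(\dv b)^-\in\mL^p_q$ is critical when $\frac dp+\frac2q=2$. For subcritical and critical drifts we refer to \cite{KR,RZ}. For supercritical drifts, two kinds of existence theorems are known.

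The first kind makes no use of the divergence. Extending \cite{GM}, Krylov \cite{Kr21} obtained weak solutions when
\begin{equation}\label{Kry}
\tfrac d{p_1}+\tfrac1{q_1}\le1,
\end{equation}
for $b\in L^{q_1}_tL^{p_1}_x$ if $p_1\ge q_1$ and for $b\in L^{p_1}_xL^{q_1}_t$ otherwise. He also gave examples of non-existence beyond \eqref{Kry}. When the inequality is strict, the space $L^{q_1}_tL^{p_1}_x$ can be used in both cases \cite{Ga1,BuG}.

The second kind originates in the work of Zhang and Zhao \cite[Theorem 1.1]{ZZ} on Leray solutions of the Navier--Stokes equations. They assume, in uniformly local norms, that
\begin{equation}\label{ZZ}
b\in\mL^{p_1}_{q_1},\quad(\dv b)^-\in\mL^{p_2}_{q_2},\qquad p_i,q_i\in[2,\infty),\quad \tfrac d{p_i}+\tfrac2{q_i}<2 .
\end{equation}
From every point they construct a solution satisfying a Krylov estimate. They also prove convergence of the mollified equations for almost every starting point, an almost sure Markov property, and $L^p$-bounds for the semigroup. Zhang \cite{Zh} extended the existence result to possibly degenerate noise and selected a strong Markov family. Distributional drifts are treated in \cite{HZ,GP,KV}, and uniqueness and its failure in \cite{Ga2,LR}. For divergence-free drifts, the sharpness of $\frac d{p_1}+\frac2{q_1}<2$ for local boundedness of passive scalars is shown in \cite{AD}. To our knowledge, all existence results that exploit the divergence require it to be subcritical or critical.

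We show that \eqref{Kry} and \eqref{ZZ} lie at the two ends of a family of sufficient conditions,
\begin{equation}\label{beta}
\frac d{p_1}+\frac\beta{q_1}\le\beta,\qquad\frac d{p_2}+\frac\beta{q_2}\le2,\qquad\beta\in[1,2),
\end{equation}
and that this family is optimal. The exponents have a simple meaning. Holding a particle in a ball of radius $r$ for a total time $r^\beta$ requires a compression rate $r^{-2}$, whose norm is $r^{d/p_2+\beta/q_2-2}$. During that time, a drift of size $r^{-\beta}$ on the ball contributes an amount of order one to $\int|b(t,X_t)|\dif t$, and its norm is $r^{d/p_1+\beta/q_1-\beta}$. Condition \eqref{beta} says that neither norm tends to zero with $r$.

Let $\mathbb C=C(\R_+;\R^d)$, with canonical process $\omega_t$ and natural filtration $\cB_t$. We use the notion of solution from \cite{ZZ}.

\begin{definition}
The set $\sM^b_{s,x}$ of \emph{martingale solutions} consists of the probability measures $\mP$ on $\mathbb C$ such that $\mP(\omega_t=x\text{ for }t\le s)=1$, $\mE^{\mP}\int_s^t|b(r,\omega_r)|\dif r<\infty$ for all $t>s$, and
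\[
\varphi(\omega_t)-\int_s^t(\Delta\varphi+b\cdot\nabla\varphi)(r,\omega_r)\dif r,\qquad t\ge s,
\]
is a $\cB_t$-martingale for every $\varphi\in C_c^2(\R^d)$.
\end{definition}

By L\'evy's characterization, a martingale solution is a weak solution. Below, $\widetilde\mL^p_q$ is the uniformly local version of $\mL^p_q$, and $\widehat\mL^p_q$ is the closure of the bounded functions in $\widetilde\mL^p_q$; see \eqref{norm} and \eqref{hat}. The latter contains $\mL^p_q$ when $q<\infty$. We denote by $b_n$ a space-time mollification of $b$, and by $\mP^n_{s,x}$ the unique element of $\sM^{b_n}_{s,x}$.

\begin{theorem}\label{T1}
Let $p_i,q_i\in[1,\infty]$, and assume one of the following.
\begin{enumerate}[\rm(H1)]
\item $b\in\widehat\mL^{p_1}_{q_1}$, $q_1<\infty$, and \eqref{Kry} holds.
\item $b\in\widetilde\mL^{p_1}_{q_1}$, $(\dv b)^-\in\widehat\mL^{p_2}_{q_2}$, $q_1>1$, $q_2<\infty$, and \eqref{beta} holds for some $\beta\in[1,2)$.
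\end{enumerate}
Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item {\rm(Existence)} For every $(s,x)$, the sequence $(\mP^n_{s,x})_n$ is tight and all its limit points belong to $\sM^b_{s,x}$.
\item {\rm(Krylov estimate)} Assume {\rm(H2)}. Let $\alpha\in[0,1]$, $p\in(1,\infty)$ and $q\in(1,\infty]$ satisfy
\[
\theta:=1-\tfrac1q-\tfrac1\beta\big(\alpha+\tfrac dp\big)\ge0 .
\]
There is $C$, independent of $(s,x)$, such that every limit point $\mP$ in {\rm(i)} satisfies
\begin{equation}\label{KE}
\Big|\mE^{\mP}\Big(\int_{t_0}^{t_1}f(t,\omega_t)\dif t\,\Big|\,\cB_{t_0}\Big)\Big|\le C(t_1-t_0)^\theta\nor f\nor_{-\alpha,p;q}
\end{equation}
for all $s\le t_0<t_1\le t_0+1$ and $f\in C_c^\infty(\R^{1+d})$.
\item {\rm(Strong Markov property)} There is a Borel family $\mP_{s,x}\in\sM^b_{s,x}$ with
\[
\sup_{s,x}\mE^{\mP_{s,x}}\int_s^{s+1}|b(t,\omega_t)|\dif t<\infty
\]
such that, for every $(s,x)$, every bounded $\cB_t$-stopping time $\sigma\ge s$ and every bounded Borel function $F$ on $\mathbb C$,
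\[
\mE^{\mP_{s,x}}\big(F(\omega_{\cdot\vee\sigma})\,|\,\cB_\sigma\big)=\mE^{\mP_{\sigma,\omega_\sigma}}F,\qquad\mP_{s,x}\text{-a.s.}
\]
\end{enumerate}
\end{theorem}

The main case is (H2). Case (H1) is a variant of the results of \cite{Kr21,Ga1}, and we include it to complete the following classification.

\begin{theorem}\label{T2}
Let $p_1,q_1,p_2,q_2\in[1,\infty]$. Equation \eqref{SDE} has a weak solution from every $(s,x)$, for every $b\in\mL^{p_1}_{q_1}$ with $(\dv b)^-\in\mL^{p_2}_{q_2}$, if and only if one of the following holds:
\begin{enumerate}[\rm(A)]
\item $p_1>d$ and \eqref{Kry} holds;
\item $p_2>d/2$ and \eqref{beta} holds for some $\beta\in[1,2)$.
\end{enumerate}
If both fail, there is a compactly supported $b\in\mL^{p_1}_{q_1}$ with $\dv b\in\mL^{p_2}_{q_2}$ for which there is no weak solution from $(0,0)$. If in addition $p_2\le\frac d2$ or $\frac d{p_2}+\frac2{q_2}>2$, then $b$ can be chosen so that there is no weak solution from any $(s,x)$ with $s<1$.
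\end{theorem}

\begin{remark}
By Proposition \ref{PA}, the hypothesis of \cite[Theorem 1.1]{ZZ} implies (H2), with slightly smaller exponents, for every $\beta$ close to $2$. Hence \eqref{KE} contains the Krylov estimates of that theorem, which cover $\alpha+\frac dp+\frac2q<2$.

To see the gain, let $b\in L^\ell_{t,x}$ with $\frac{d+2}2<\ell<d+1$, and let $(\dv b)^-\in L^r_{t,x}$. Condition \eqref{ZZ} requires $r>\frac{d+2}2$. By Theorem \ref{T2}, the exact condition is
\[
r\ge\frac{d\ell}{2(\ell-1)} .
\]
For $d=3$ and $\ell=\frac{10}3$, it is $r\ge\frac{15}7$ in place of $r>\frac52$.
\end{remark}

\begin{remark}
The $L^1$-bound for the semigroup in \cite[Theorem 1.1(iii)]{ZZ} is false for supercritical divergence; see Remark \ref{R4}. We make no claim about uniqueness, or about convergence of the whole sequence $\mP^n_{s,x}$. We also do not prove that the family in Theorem \ref{T1}(iii) consists of limit points of $\mP^n_{s,x}$ or satisfies \eqref{KE}. It does satisfy the occupation estimate \eqref{AK} below.
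\end{remark}

The proof in \cite{ZZ} applies De Giorgi's iteration to the backward equation, and this needs a subcritical divergence. We work with the forward equation instead. Conservation of mass bounds an entropy modelled on $\int\rho^m$, where
\[
m=1-\frac{2-\beta}d<1 .
\]
For this $m$, the entropy dissipation has exactly the scaling needed to absorb $(\dv b)^-$ under \eqref{beta}. Entropies with bounded derivative go back to Boccardo and Gallou\"et \cite{BG}; see \cite{HKKP} for related estimates for drift-diffusion equations with measure data.

Section 2 contains the entropy estimates. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Section 4. The Appendix collects the properties of the local spaces. The letter $C$ denotes constants that may change from line to line, and $p'$ is the exponent conjugate to $p$.

\section{Occupation estimates by an entropy method}

We use the following notation. Functions on $\R_+\times\R^d$ are extended by zero to negative times.
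\begin{itemize}
\item $\|\cdot\|_{\alpha,p}$ is the norm of the Bessel potential space $H^{\alpha,p}(\R^d)$, and $\|\cdot\|_{p;q}$ is the norm of $\mL^p_q$. The open ball of radius $r$ centred at $x$ is $B_r(x)$.
\item Fix $\chi\in C_c^\infty(\R^{1+d};[0,1])$ equal to $1$ on $[0,1]\times B_1(0)$. Put $\chi^{s,z}=\chi(\cdot-s,\cdot-z)$ and
\begin{equation}\label{norm}
\nor f\nor_{\alpha,p;q}:=\sup_{s,z}\|f\chi^{s,z}\|_{L^q(\R;H^{\alpha,p})},\qquad\nor f\nor_{p;q}:=\sup_{s,z}\|f\chi^{s,z}\|_{p;q}.
\end{equation}
\item $\widetilde\mL^p_q:=\{f:\nor f\nor_{p;q}<\infty\}$, and
\begin{equation}\label{hat}
\widehat\mL^p_q:=\big\{f\in\widetilde\mL^p_q:\ \lim_{N\to\infty}\nor(|f|-N)^+\nor_{p;q}=0\big\}.
\end{equation}
\item $f_n:=f*\varrho_n$, where $\varrho_n=n^{d+1}\varrho(n\,\cdot)$ and $\varrho\in C_c^\infty(\R^{1+d})$ is a probability density. Thus $b_n\in C_b^\infty$ and $b_n\to b$ a.e. We set $b_\infty:=b$.
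\item $\mE^n_{s,x}$ is the expectation under $\mP^n_{s,x}$, and $\tau:=(s+1)\wedge\inf\{t\ge s:|\omega_t-\omega_s|\ge1\}$.
\end{itemize}

We need the following estimate of Krylov \cite[Lemma 4.1 and Theorem 4.3]{Kr21}. Let $X_t=x+\int_s^t\xi_r\dif r+\sqrt2(W_t-W_s)$ with $\xi$ progressively measurable, and let $\sigma\in[s,s+T]$ be a stopping time. If $p\in[d+1,\infty]$ and $\frac dp+\frac1q=1$, then for all Borel $f\ge0$,
\begin{equation}\label{AK}
\bE\int_s^\sigma f(t,X_t)\dif t\le C_d\Big(\sqrt T+\bE\int_s^\sigma|\xi_t|\dif t\Big)^{d/p}\|f\|_{p;q}.
\end{equation}

In Sections 2 and 3 we assume (H1) or (H2). Lowering exponents preserves these hypotheses as long as the inequalities remain true (Proposition \ref{PA}). We may therefore normalize as follows.
\begin{itemize}
\item Under (H1), $\frac d{p_1}+\frac1{q_1}=1$, and we put $\beta=1$.
\item Under (H2), $p_1<\infty$ and $\frac d{p_2}+\frac\beta{q_2}=2$. To reach this equality, lower $q_2$ and, if $q_2=1$ is reached first, lower $p_2$. We fix $0\le V\in\widehat\mL^{p_2}_{q_2}$ with $-\dv b\le V$, so that $-\dv b_n\le V_n$.
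\end{itemize}
The number $m=1-(2-\beta)/d$ satisfies
\[
\tfrac12\le m<1,\qquad m-\tfrac\beta d=1-\tfrac2d,\qquad 1\le\beta<\tfrac\beta m\le2 .
\]

\subsection{Interpolation estimates}
For $L\ge1$ define $G_L(u):=\int_0^u(v+L)^{m/2-1}\dif v$. Then
\begin{equation}\label{G}
u(u+L)^{m/2-1}\le G_L(u)\le\min\big\{\tfrac2m u^{m/2},\ uL^{m/2-1}\big\},\qquad u\ge0 .
\end{equation}

\begin{lemma}\label{L1}
Let $B$ be a unit ball. Let $\rho\in C^1(\bar B)$ be nonnegative, vanish on $\partial B$ and satisfy $\int\rho\le1$, and extend it by zero. Put $w=G_L(\rho)$ and $D_L=\|\nabla w\|_2^2$. The following hold with constants independent of $\rho$ and $L$.
\begin{enumerate}[\rm(a)]
\item $\|w\|_2^2\le CL^{m-1}$. If $\vartheta\in[0,1)$ and $\frac2r=m-\frac{\beta\vartheta}d$, then $\|w\|_r^2\le CD_L^\vartheta$.
\item If $0<\frac dp<\frac\beta m$, then $\|\rho\one_{\{\rho>L\}}\|_{p'}\le CD_L^{d/(\beta p)}$.
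\item If $\alpha\in[0,1]$ and $0<\frac dp<\frac\beta m-\alpha$, then $\|\rho\|_{\alpha,p'}\le C(1+D_1)^{(\alpha+d/p)/\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bounds in \eqref{G} give $w^2\le CL^{m-1}\rho$ and $\|w\|_{2/m}\le2/m$. This proves the first claim. The relation between $r$ and $\vartheta$ is equivalent to $\frac1r=\vartheta(\frac12-\frac1d)+(1-\vartheta)\frac m2$. So the second claim is the Gagliardo--Nirenberg inequality $\|w\|_r\le C\|\nabla w\|_2^\vartheta\|w\|_{2/m}^{1-\vartheta}$.

(b) By \eqref{G}, $\rho\le Cw^{2/m}$ on $\{\rho>L\}$. Apply (a) with $\vartheta=\frac{md}{\beta p}$, for which $r=2p'/m$.

(c) Take $L=1$. The case $\alpha=0$ follows from (b), since $\|\rho\one_{\{\rho\le1\}}\|_{p'}\le1$. For $\alpha=1$, define $\vartheta$ by
\[
\frac12+\frac{(2-m)\vartheta}{2m}=\frac{1+d/p}\beta .
\]
The right side lies in $(\frac12,\frac1m)$, so $\vartheta\in(0,1)$. The corresponding exponent $r$ in (a) satisfies $\frac{2-m}{mr}=\frac12-\frac1p$. Since $(\rho+1)^{m/2}=1+\frac m2w$, we have
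\[
|\nabla\rho|=(\rho+1)^{1-m/2}|\nabla w|\le(1+w)^{(2-m)/m}|\nabla w| .
\]
By H\"older's inequality and (a),
\[
\|\nabla\rho\|_{p'}\le\|\nabla w\|_2\,\|1+w\|_{L^r(B)}^{(2-m)/m}\le C(1+D_1)^{(1+d/p)/\beta}.
\]
Together with the case $\alpha=0$, this proves the case $\alpha=1$.

For $\alpha\in(0,1)$, put $\mu=\frac dp/(\frac\beta m-\alpha)\in(0,1)$. Define $a_0,a_1$ by $\frac d{a_0}=\mu\frac\beta m$ and $\frac d{a_1}=\mu(\frac\beta m-1)$. Then $\frac1p=\frac{1-\alpha}{a_0}+\frac\alpha{a_1}$, and complex interpolation gives $\|\rho\|_{\alpha,p'}\le C\|\rho\|_{a_0'}^{1-\alpha}\|\rho\|_{1,a_1'}^\alpha$. The two cases already proved apply to these factors.
\end{proof}

\subsection{Local entropy estimate}
Fix $n\in\mathbb N$ and $(s,x)$, and put $B=B_1(x)$. For $t\in(s,s+1)$, let $\rho(t,\cdot)$ be the density of $\mP^n_{s,x}(\omega_t\in\cdot\,,\ t<\tau)$. This is the Dirichlet Green function of an operator with smooth coefficients; see \cite[Chapter IV]{LSU}. It is smooth on $(s,s+1)\times\bar B$ and satisfies
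\begin{equation}\label{FP}
\partial_t\rho=\Delta\rho-\dv(b_n\rho),\qquad\rho|_{\partial B}=0,\qquad\int_B\rho(t)\le1 .
\end{equation}
Let $w(t)$ and $D_L(t)$ be associated with $\rho(t)$ as in Lemma \ref{L1}.

\begin{lemma}[Entropy estimate]\label{L2}
Assume {\rm(H2)}, or {\rm(H1)} with $q_1\ge2$. Then
\[
\eps(L):=\sup_{n,s,x}\int_s^{s+1}D_L(t)\dif t
\]
is finite for every $L\ge1$ and tends to zero as $L\to\infty$.
\end{lemma}

\begin{proof}
Define
\[
\Psi(u)=\int_0^u(u-v)(v+L)^{m-2}\dif v,\qquad H(u)=\int_0^uv(v+L)^{m-2}\dif v .
\]
Then $\Psi(0)=\Psi'(0)=0$, $\Psi''=(G_L')^2$ and $H'(u)=u\Psi''(u)$. Since $m<1$, we have $0\le\Psi(u)\le uL^{m-1}/(1-m)$. Therefore
\begin{equation}\label{Psi}
0\le\int_B\Psi(\rho(t))\le CL^{m-1}\qquad\text{for all }t\in(s,s+1).
\end{equation}
The lower bound in \eqref{G} gives $0\le H'\le G_LG_L'$. Hence $0\le H(\rho)\le w^2/2$ and $|\nabla H(\rho)|\le w|\nabla w|$.

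Multiply \eqref{FP} by $\Psi'(\rho)$, which vanishes on $\partial B$, and integrate by parts:
\begin{equation}\label{ent}
\frac{\mathrm d}{\mathrm dt}\int_B\Psi(\rho)+D_L=\int_Bb_n\cdot\nabla H(\rho)=:I .
\end{equation}
Let $N\ge1$.

Under (H2), put $U=(V_n-N)^+$. In Lemma \ref{L1}(a), the choice $\vartheta=1-\frac1{q_2}$ gives $\frac2r=1-\frac1{p_2}$. Thus
\[
I=-\int_B(\dv b_n)H(\rho)\le N\|w\|_2^2+\int_BUw^2\le CNL^{m-1}+C\|U\|_{L^{p_2}(B)}D_L^{1-1/q_2}.
\]

Under (H1), put $U=(|b_n|-N)^+$. The choice $\vartheta=1-\frac2{q_1}$ gives $\frac2r=1-\frac2{p_1}$. Thus
\[
I\le\int_B(N+U)\,w|\nabla w|\le CNL^{(m-1)/2}D_L^{1/2}+C\|U\|_{L^{p_1}(B)}D_L^{1-1/q_1}.
\]

Let $i=2$ in the first case and $i=1$ in the second. Young's inequality yields
\[
I\le\tfrac12D_L+CN^2L^{m-1}+C\|U\|_{L^{p_i}(B)}^{q_i}.
\]
Integrate \eqref{ent} over compact subintervals of $(s,s+1)$ and use \eqref{Psi}. We obtain
\[
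\int_s^{s+1}D_L\dif t\le CN^2L^{m-1}+C\nor U\nor_{p_i;q_i}^{q_i}.
\]
By Proposition \ref{PA}(iii), the last term is bounded and tends to zero as $N\to\infty$, uniformly in $n$. Let $L\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lemma}\label{L3}
Under {\rm(H1)} or {\rm(H2)},
\[
\lim_{N\to\infty}\ \sup_{n\in\mathbb N,\ k\in\mathbb N\cup\{\infty\}}\ \sup_{s,x}\ \mE^n_{s,x}\int_s^\tau(|b_k|-N)^+(t,\omega_t)\dif t=0 .
\]
\end{lemma}

\begin{proof}
Put $f=(|b_k|-N)^+$. Suppose first that Lemma \ref{L2} applies. Then $1<p_1<\infty$, $q_1>1$ and $a:=\frac d{\beta p_1}\le\frac1{q_1'}$. Split $\rho$ at the level $L$, and use Lemma \ref{L1}(b) and H\"older's inequality:
\begin{align*}
\int_s^{s+1}\!\!\int_Bf\rho&\le L\nor f\nor_{1;1}+C\nor f\nor_{p_1;q_1}\|D_L^a\|_{L^{q_1'}(s,s+1)}\\
&\le L\nor(|b|-N)^+\nor_{1;1}+C\eps(L)^a\nor b\nor_{p_1;q_1}.
\end{align*}
Since $p_1,q_1>1$, we have $b\in\widehat\mL^1_1$. Let $N\to\infty$ and then $L\to\infty$.

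There remains the case (H1) with $q_1<2$. Then $p_1>2d\ge d+1$, so \eqref{AK} is available. The number $S=\mE^n_{s,x}\int_s^\tau|b_n|(t,\omega_t)\dif t$ is finite, and \eqref{AK} gives $S\le C(1+S)^{d/p_1}\nor b\nor_{p_1;q_1}$. Hence $S\le C$. A second application of \eqref{AK} bounds the expectation in the statement by $C\nor(|b|-N)^+\nor_{p_1;q_1}$, which tends to zero.
\end{proof}

\subsection{Global estimates}

\begin{proposition}\label{P1}
Under {\rm(H1)} or {\rm(H2)}, the numbers
\begin{equation}\label{eta}
\eta_N:=\sup_{n\in\mathbb N,\ k\in\mathbb N\cup\{\infty\}}\ \sup_{s,x}\ \mE^n_{s,x}\int_s^{s+1}(|b_k|-N)^+(t,\omega_t)\dif t,\qquad N\ge0,
\end{equation}
are finite and tend to zero as $N\to\infty$. Under {\rm(H2)}, for $\alpha,p,q,\theta$ as in Theorem \ref{T1}{\rm(ii)}, $\delta\in(0,1]$ and $f\in C_c^\infty(\R^{1+d})$,
\begin{equation}\label{KEn}
\sup_{n,s,x}\Big|\mE^n_{s,x}\int_s^{s+\delta}f(t,\omega_t)\dif t\Big|\le C\delta^\theta\nor f\nor_{-\alpha,p;q}.
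\end{equation}
\end{proposition}

\begin{proof}
For $\delta_0\in(0,1)$,
\[
\mP^n_{s,x}(\tau\le s+\delta_0)\le\mE^n_{s,x}|\omega_{\tau\wedge(s+\delta_0)}-x|\le N\delta_0+\mE^n_{s,x}\int_s^\tau(|b_n|-N)^+\dif t+\sqrt{2d\delta_0}.
\]
By Lemma \ref{L3}, we can choose $N$ and then $\delta_0$ so that this is at most $\frac12$ for all $n,s,x$. Hence $\mE^n_{s,x}e^{-(\tau-s)}\le\kappa:=(1+e^{-\delta_0})/2<1$.

Let $\tau_0=s$, and let $\tau_{j+1}$ be the time $\tau$ for the path restarted at $\tau_j$. The strong Markov property of the mollified equation gives $\mE^n_{s,x}e^{-(\tau_j-s)}\le\kappa^j$. Thus $\tau_j\to\infty$ and $\sum_j\mP^n_{s,x}(\tau_j<s+1)\le e/(1-\kappa)$. Cutting the time integral at the $\tau_j$, we find, for $f$ bounded or nonnegative,
\begin{equation}\label{patch}
\Big|\mE^n_{s,x}\int_s^{s+\delta}f\dif t\Big|\le\frac e{1-\kappa}\ \sup_{u\in[s,s+\delta],\ y\in\R^d}\Big|\mE^n_{u,y}\int_u^{\tau\wedge(s+\delta)}f\dif t\Big| .
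\end{equation}
With Lemma \ref{L3}, this shows that $\eta_N\to0$. Since $\eta_0\le N+\eta_N$, all the $\eta_N$ are finite.

For \eqref{KEn}, put $a=(\alpha+\frac dp)/\beta\le\frac1{q'}$, and let $\rho$ be the killed density started from $(u,y)$. By Lemma \ref{L1}(c) and H\"older's inequality, the expectation on the right of \eqref{patch} satisfies
\begin{align*}
\Big|\int_u^{s+\delta}\!\!\int f\chi^{u,y}\rho\Big|&\le C\nor f\nor_{-\alpha,p;q}\|(1+D_1)^a\|_{L^{q'}(u,s+\delta)}\\
&\le C\delta^{1/q'-a}(1+\eps(1))^a\nor f\nor_{-\alpha,p;q}.
\end{align*}
Since $\frac1{q'}-a=\theta$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Existence of martingale solutions}
The next lemma serves both for existence and for the Markov selection.

\begin{lemma}\label{L4}
Let $c_n$ be Borel vector fields with $c_n\to b$ a.e., let $(s_n,x_n)\to(s,x)$, and let $\mP_n\in\sM^{c_n}_{s_n,x_n}$. Suppose that for every $T$,
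\begin{equation}\label{UI}
\lim_{N\to\infty}\sup_n\mE^{\mP_n}\int_{s_n}^T(|c_n|-N)^+(t,\omega_t)\dif t=0 .
\end{equation}
Then $(\mP_n)$ is tight. If a subsequence converges to $\mP$, then $\mP\in\sM^b_{s,x}$. Moreover, along this subsequence and for every Borel $h\ge0$,
\begin{equation}\label{lsc}
\mE^\mP\int_s^\infty h(t,\omega_t)\dif t\le\liminf_n\mE^{\mP_n}\int_{s_n}^\infty h(t,\omega_t)\dif t .
\end{equation}
\end{lemma}

\begin{proof}
Under $\mP_n$, the canonical process solves \eqref{SDE} with drift $c_n$. On subintervals of $[0,T]$ of length $\delta$, the increments of its drift part are bounded by $N\delta+\int_{s_n}^T(|c_n|-N)^+\dif t$. Hence \eqref{UI} gives tightness. Assume from now on that $\mP_n\to\mP$. Clearly $\omega_t=x$ for $t\le s$, $\mP$-a.s.

By \eqref{UI} and \eqref{AK} with $p=q=d+1$,
\[
\mE^{\mP_n}\int_{s_n}^T|f(t,\omega_t)|\dif t\le C_T\|f\|_{L^{d+1}(\R^{1+d})}.
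\]
This bound passes to $\mP$, first for $f\in C_c$ and then for all Borel $f$. It follows that, if the $f_n$ are uniformly bounded Borel functions converging a.e. to $f$, and $F\in C_b(\mathbb C)$, then for $t_0\le t_1$ with $s<t_1$,
\begin{equation}\label{conv}
\mE^{\mP_n}\Big(F\int_{t_0\vee s_n}^{t_1}f_n(t,\omega_t)\dif t\Big)\longrightarrow\mE^{\mP}\Big(F\int_{t_0\vee s}^{t_1}f(t,\omega_t)\dif t\Big).
\end{equation}
Indeed, by tightness the paths remain in a fixed ball up to time $t_1$, except on an event of uniformly small probability. On the corresponding cylinder, $f$ and the $f_n$ with $n$ large are close in $L^{d+1}$ to one bounded continuous function. For that function, \eqref{conv} follows from weak convergence.

Applying \eqref{conv} to $h\wedge R$ and using monotone convergence gives \eqref{lsc}. Applying it to $(|c_n|-N)^+\wedge R$ and letting $R\to\infty$ shows that $\mE^\mP\int_s^T(|b|-N)^+\dif t$ is at most the supremum in \eqref{UI}. In particular, $\mE^\mP\int_s^T|b|\dif t<\infty$.

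Finally, let $s<t_0<t_1$ and $\varphi\in C_c^2(\R^d)$, and let $F\in C_b(\mathbb C)$ be $\cB_{t_0}$-measurable. For large $n$,
\[
\mE^{\mP_n}\Big[F\Big(\varphi(\omega_{t_1})-\varphi(\omega_{t_0})-\int_{t_0}^{t_1}(\Delta\varphi+c_n\cdot\nabla\varphi)(t,\omega_t)\dif t\Big)\Big]=0 .
\]
Replace $c_n$ by its radial truncation at length $N$, which differs from $c_n$ by $(|c_n|-N)^+$ in modulus. Pass to the limit by \eqref{conv}, and then let $N\to\infty$ using \eqref{UI}. This gives the same identity for $\mP$ and $b$. Letting $t_0\downarrow s$ extends it to $t_0=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)} and {\rm(ii)}]
By Proposition \ref{P1} and the Markov property of the mollified equation, $c_n=b_n$ and $\mP_n=\mP^n_{s,x}$ satisfy \eqref{UI}. So (i) follows from Lemma \ref{L4}.

Assume (H2), and let $F\in C_b(\mathbb C)$ be nonnegative and $\cB_{t_0}$-measurable. By \eqref{KEn} and the Markov property,
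\[
\Big|\mE^n_{s,x}\Big(F\int_{t_0}^{t_1}f(t,\omega_t)\dif t\Big)\Big|\le C(t_1-t_0)^\theta\nor f\nor_{-\alpha,p;q}\,\mE^n_{s,x}F .
\]
This inequality passes to weak limits. It then extends to all bounded nonnegative $\cB_{t_0}$-measurable $F$ by approximation in $L^1(\mP)$, which proves \eqref{KE}.
\end{proof}

\subsection{Strong Markov property}
We follow Krylov's selection procedure \cite{Kr73}, \cite[Chapter 12]{SV}. Since $\sM^b_{s,x}$ is not known to be compact, we first minimize a coercive cost, as in stochastic control \cite{ENJ}.

\begin{proof}[Proof of Theorem \ref{T1}{\rm(iii)}]
\emph{Step 1: the cost.} Choose $0=N_0<N_1<\cdots$ with $\eta_{N_j}\le2^{-j}$ for $j\ge1$, and put $g=\sum_{j\ge0}(|b|-N_j)^+$. Then
\begin{equation}\label{g}
(|b|-N_j)^+\le\frac g{j+1},\qquad\sup_{n,s,x}\mE^n_{s,x}\int_s^{s+1}g(t,\omega_t)\dif t\le\eta_0+1 .
\end{equation}
Let $(\mu_k,\varphi_k)_{k\ge1}$ enumerate all pairs formed by a positive rational number and an element of a fixed countable dense subset of $C_c(\R^d)$. Define
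\[
J_0(s,\mP)=\mE^\mP\int_s^\infty e^{-t}g(t,\omega_t)\dif t,\qquad J_k(s,\mP)=\mE^\mP\int_s^\infty e^{-\mu_kt}\varphi_k(\omega_t)\dif t\quad(k\ge1).
\]
By \eqref{g}, the Markov property of the mollified equation and \eqref{lsc}, there is $C_0$ such that every limit point of $(\mP^n_{s,x})$ satisfies $J_0(s,\mP)\le C_0e^{-s}$.

Consider the set
\[
\Gamma=\{(s,x,\mP):\ \mP\in\sM^b_{s,x},\ J_0(s,\mP)\le C_0\}.
\]
By \eqref{g}, condition \eqref{UI} holds on $\Gamma$ with $c_n=b$. Lemma \ref{L4} therefore shows that $\Gamma$ is closed, that its sections over $(s,x)$ are nonempty and compact, and that $J_0$ is lower semicontinuous on $\Gamma$. The functionals $J_k$, $k\ge1$, are continuous.

Put $\sC_{-1}(s,x)=\sM^b_{s,x}$. For $k\ge0$, let $v_k(s,x)$ be the minimum of $J_k(s,\cdot)$ on $\sC_{k-1}(s,x)$, and let $\sC_k(s,x)$ be the set of minimizers. A Borel set with compact sections has a Borel projection and admits a Borel selection \cite[Theorem 18.18]{Ke}. Applying this to the sublevel sets of $J_k$, we see by induction that $v_k$ is Borel, and that $\sC_k$ has nonempty compact values, a Borel graph and a Borel selection.

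\emph{Step 2: conditioning and concatenation.} Let $\sigma\ge s$ be a bounded stopping time. Denote by $\mP^\sigma_\omega$ the regular conditional law of the path $\omega_{\cdot\vee\sigma}$ given $\cB_\sigma$. For a Borel family $\mQ=(\mQ_{t,y})$, let $\mP\otimes_\sigma\mQ$ be the law that follows $\mP$ up to $\sigma$ and $\mQ_{\sigma,\omega_\sigma}$ afterwards. We claim that for $k\ge-1$, $\mP\in\sC_k(s,x)$ and every Borel selection $\mQ$ of $\sC_{k\vee0}$,
\begin{equation}\label{stab}
\mP^\sigma_\omega\in\sC_k(\sigma,\omega_\sigma)\quad\mP\text{-a.s.},\qquad\mP\otimes_\sigma\mQ\in\sC_k(s,x).
\end{equation}
For $k=-1$, this is the usual stability of martingale problems \cite[Section 6.1]{SV}. The required integrability of $b$ under $\mP\otimes_\sigma\mQ$ follows from $|b|\le g$ and $v_0\le C_0$.

Let $k\ge0$ and assume \eqref{stab} for $k-1$. Then $\mP\otimes_\sigma\mQ\in\sC_{k-1}(s,x)$, and the minimality of $\mP$ gives
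\[
0\le J_k(s,\mP\otimes_\sigma\mQ)-J_k(s,\mP)=\mE^\mP\big[v_k(\sigma,\omega_\sigma)-J_k(\sigma,\mP^\sigma_\omega)\big].
\]
The integrand is nonpositive, because $\mP^\sigma_\omega\in\sC_{k-1}(\sigma,\omega_\sigma)$. Hence it vanishes almost surely, and both parts of \eqref{stab} follow for $k$.

\emph{Step 3: conclusion.} The set $\sC_\infty(s,x)=\bigcap_k\sC_k(s,x)$ is nonempty by compactness, and it is stable under conditioning. Its elements give the same value to every $J_k$. By uniqueness of the Laplace transform and continuity of paths, they have the same one-dimensional marginals. Conditioning successively at deterministic times shows that they have the same finite-dimensional distributions.

Thus $\sC_\infty(s,x)$ consists of a single measure $\mP_{s,x}$. The map $(s,x)\mapsto\mP_{s,x}$ has a Borel graph, so it is Borel. The first part of \eqref{stab} is the strong Markov property. The bound on the drift follows from $v_0(s,x)\le C_0e^{-s}$.
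\end{proof}

\section{Proof of Theorem \ref{T2}}

Both counterexamples contain a tangential field, which increases $|b|$ without affecting $|X|$. Such fields are used in \cite{FZ} for a different purpose. Define
\[
\mathbf e(x)=\frac{(-x_2,x_1,0,\dots,0)}{\sqrt{x_1^2+x_2^2}}\quad\text{if }(x_1,x_2)\ne0,\qquad\mathbf e(x)=(1,0,\dots,0)\quad\text{otherwise}.
\]
Then $|\mathbf e|=1$ and $x\cdot\mathbf e(x)=0$ everywhere. Polar coordinates in the variables $(x_1,x_2)$ show that $\psi(|x|)\mathbf e(x)$ is divergence free for every bounded Borel $\psi$. Every weak solution of \eqref{SDE} satisfies
\begin{equation}\label{Ito}
\mathrm d|X_t|^2=\big(2d+2X_t\cdot b(t,X_t)\big)\dif t+2\sqrt2\,X_t\cdot\mathrm dW_t .
\end{equation}

\subsection{Non-existence from one point}

\begin{lemma}\label{L5}
Let $\frac dp+\frac2q\ge2$ and $(p,q)\ne(\infty,1)$. There is a compactly supported, divergence-free $b\in\mL^p_q$ for which \eqref{SDE} has no weak solution from $(0,0)$.
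\end{lemma}

\begin{proof}
Put $h(t)=(t|\log t|)^{-1}\one_{(0,1/2)}(t)$ and
\[
b(t,x)=h(t)\,\one_{\{|x|^2\le4dt\}}\,\mathbf e(x).
\]
Then $\|b(t)\|_p=Ct^{d/(2p)}h(t)$, which belongs to $L^q$ under our assumptions.

Suppose that $X$ is a weak solution from $(0,0)$. By \eqref{Ito}, localization and Fatou's lemma, $\bE|X_t|^2\le2dt$. Hence $\bP(|X_t|^2\le4dt)\ge\frac12$. The random variable
\[
Y_\delta=\int_\delta^{1/2}|b(t,X_t)|\dif t\Big/\int_\delta^{1/2}h(t)\dif t
\]
takes values in $[0,1]$ and has mean at least $\frac12$. Thus $\bP(Y_\delta\ge\frac14)\ge\frac14$ for every $\delta\in(0,\frac12)$. Since $\int_0^{1/2}h=\infty$, it follows that $\int_0^{1/2}|b(t,X_t)|\dif t=\infty$ with probability at least $\frac14$. This is a contradiction.
\end{proof}

\subsection{Non-existence from every point}
Let $\beta\in(0,2)$, and let $\gamma\ge1$ satisfy $\gamma>\beta$. We construct a drift that compresses the particle towards the origin as time approaches a Cantor set.

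Fix an integer $M\ge2$ so large that $\lambda:=M^{-1/(2-\beta)}$ satisfies
\[
\lambda^\beta\le\tfrac12,\qquad\lambda^{\gamma-\beta}<\tfrac12 .
\]
Note that $M\lambda^2=\lambda^\beta$. Put $r_k=\lambda^k$.

The only interval of level $0$ is $[1,2)$. Each interval $I$ of level $k$ has length $r_k^2$, and we cut it into $M$ equal half-open pieces. The final part of each piece, of length $r_{k+1}^2$, is an interval of level $k+1$, called a \emph{child} of $I$. The initial part is a \emph{gap of level $k$}. Each such gap has length at least $r_k^2/(2M)$. All the gaps of level $k$ together have length at most $M^kr_k^2=r_k^\beta$.

Let $\phi:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For constants $A,K>1$ to be chosen, define
\begin{equation}\label{drift}
b(t,x)=\phi\Big(\frac{|x|}{Ar_k}\Big)\Big(-\frac{Kx}{r_k^2}+\frac{\mathbf e(x)}{r_k^\gamma}\Big)\qquad\text{if $t$ lies in a gap of level $k$},
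\end{equation}
and put $b(t,\cdot)=0$ at all other times.

In a gap of level $k$ we have $\|b(t)\|_p\le Cr_k^{d/p-\gamma}$ and $\|\dv b(t)\|_p\le Cr_k^{d/p-2}$. Summing over $k$ gives
\begin{equation}\label{mem}
\begin{aligned}
b&\in\mL^p_q&&\text{if }\ \tfrac dp+\tfrac\beta q>\gamma\ \text{ or }\ \tfrac dp\ge\gamma,\\
\dv b&\in\mL^p_q&&\text{if }\ \tfrac dp+\tfrac\beta q>2\ \text{ or }\ \tfrac dp\ge2 .
\end{aligned}
\end{equation}

Let $X$ be a weak solution started at a time $s<1$. For an interval $I$ of level $k$, let $E_I$ be the event that $|X_t|<Ar_k$ for all $t\in\bar I$ and that $|X|\le r_{k+1}$ at the left endpoint of every child of $I$. Put $\eps=1/(2M^2)$.

\begin{lemma}\label{L6}
The constants $A$ and $K$ can be chosen, depending only on $d$, $M$ and $\lambda$, so that for every interval $I$ of level $k$ with left endpoint $a$,
\[
\bP(E_I^c\,|\,\sF_a)\le\eps\qquad\text{on }\{|X_a|\le r_k\}.
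\]
\end{lemma}

\begin{proof}
We work on the event $\{|X_a|\le r_k\}$. Let $\zeta=\inf\{t\ge a:|X_t|\ge Ar_k\}$. Since $x\cdot b\le0$ everywhere, \eqref{Ito} and optional stopping give
\[
\bP(\zeta\le a+r_k^2\,|\,\sF_a)\le(1+2d)A^{-2}.
\]

Let $[u,v)\subset I$ be a gap of level $k$, and put $\mu=2Kr_k^{-2}$. For $u\le t<v\wedge\zeta$, the drift in \eqref{Ito} equals $2d-\mu|X_t|^2$. Apply It\^o's formula to $e^{\mu(t-v)}|X_t|^2$, stopped at $\zeta$. On $\{\zeta>u\}$ this gives
\[
\bE\big(|X_v|^2\one_{\{\zeta>v\}}\,|\,\sF_u\big)\le e^{-\mu(v-u)}A^2r_k^2+\frac{2d}\mu\le r_k^2\Big(A^2e^{-K/M}+\frac dK\Big).
\]
The left endpoints of the children are exactly these $M$ times $v$. By Chebyshev's inequality,
\[
\bP(E_I^c\,|\,\sF_a)\le\frac{1+2d}{A^2}+\frac M{\lambda^2}\Big(A^2e^{-K/M}+\frac dK\Big).
\]
Choose first $A$ and then $K$ large.
\end{proof}

\begin{lemma}\label{L7}
With these constants, equation \eqref{SDE} with the drift \eqref{drift} has no weak solution from any $(s,x)$ with $s<1$.
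\end{lemma}

\begin{proof}
Suppose that $X$ is such a solution. We use a recursion familiar from fractal percolation \cite{CCD}. Call $I$ \emph{$0$-good} if $E_I$ occurs. Call it \emph{$(n+1)$-good} if $E_I$ occurs and at most one of its children fails to be $n$-good. These events are determined by the path of $X$ on $\bar I$. We claim that for every $n$ and every interval $I$ of level $k$ with left endpoint $a$,
\begin{equation}\label{good}
\bP(I\text{ is not $n$-good}\,|\,\sF_a)\le2\eps\qquad\text{on }\{|X_a|\le r_k\}.
\end{equation}

For $n=0$ this follows from Lemma \ref{L6}. Assume \eqref{good} for $n$. Let $a_1<\dots<a_M$ be the left endpoints of the children of $I$. Let $F_j$ be the event that $|X_{a_j}|\le r_{k+1}$ and the $j$-th child is not $n$-good. Then $\bP(F_j|\sF_{a_j})\le2\eps$, and $F_i\in\sF_{a_j}$ for $i<j$. Hence $\bP(F_i\cap F_j|\sF_a)\le4\eps^2$. If $I$ is not $(n+1)$-good, then either $E_I$ fails or two of the $F_j$ occur. On $\{|X_a|\le r_k\}$, the conditional probability of this is at most $\eps+\binom M2\,4\eps^2\le2\eps$. This proves \eqref{good}.

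If $[1,2)$ is $n$-good, then $E_I$ occurs for at least $(M-1)^n\ge(M/2)^n$ intervals $I$ of level $n$. The gaps of level $n$ in each such $I$ have total length at least $r_n^2/2$. In those gaps $|b(t,X_t)|\ge r_n^{-\gamma}$, because the two terms in \eqref{drift} are orthogonal. Therefore
\[
\int_1^2|b(t,X_t)|\dif t\ge\tfrac12(M/2)^nr_n^{2-\gamma}=\tfrac12\big(\lambda^{\beta-\gamma}/2\big)^n .
\]
By \eqref{good}, this holds with probability at least $(1-2\eps)\bP(|X_1|\le1)$. The latter number does not depend on $n$. It is positive, since $b=0$ before time $1$ and $s<1$. As $\lambda^{\beta-\gamma}>2$, the integral is infinite with positive probability, which is a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Sufficiency.} Assume (A). If $q_1<\infty$, then (H1) holds by Proposition \ref{PA}(i). If $q_1=\infty$, we use Proposition \ref{PA}(ii), replacing $p_1$ by a smaller exponent greater than $d$, and $q_1$ by a large finite exponent.

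Assume (B). If $q_1=1$, then $p_1=\infty$ and (A) holds. Otherwise (H2) holds, after the same adjustment of $(p_2,q_2)$ when $q_2=\infty$; this adjustment uses $p_2>d/2$. In all cases Theorem \ref{T1} applies.

\emph{Necessity.} Assume that (A) and (B) both fail.

Suppose first that $p_2>\frac d2$ and $\frac d{p_2}+\frac2{q_2}\le2$. The second inequality in \eqref{beta} then holds for all $\beta<2$, so the first fails for all $\beta\in[1,2)$. Hence $\frac d{p_1}+\frac2{q_1}\ge2$. Also $(p_1,q_1)\ne(\infty,1)$, since (A) fails. Lemma \ref{L5} provides the counterexample.

Now suppose that $p_2\le\frac d2$ or $\frac d{p_2}+\frac2{q_2}>2$. If $(p_1,q_1)=(d,\infty)$, put $\beta_*=1$. Otherwise $\frac d{p_1}+\frac1{q_1}>1$, and we put
\[
\beta_*=\sup\big\{\beta<2:\ \tfrac d{p_1}+\tfrac\beta{q_1}>\beta\big\}\in(1,2].
\]
We claim that
\begin{equation}\label{alt}
p_2\le\tfrac d2\qquad\text{or}\qquad\tfrac d{p_2}+\tfrac{\beta_*}{q_2}>2 .
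\end{equation}
For $\beta_*=2$ this is our assumption. For $\beta_*<2$, the first inequality in \eqref{beta} holds at $\beta_*$, so \eqref{alt} follows from the failure of (B).

Choose $\beta\in(0,\beta_*)$ so close to $\beta_*$ that \eqref{alt} remains true with $\beta$ in place of $\beta_*$. If $(p_1,q_1)=(d,\infty)$, take $\gamma=1$. Otherwise require also $\beta>1$, and take $\gamma\in(\beta,\frac d{p_1}+\frac\beta{q_1})$. By \eqref{mem}, the drift \eqref{drift} belongs to $\mL^{p_1}_{q_1}$ and its divergence belongs to $\mL^{p_2}_{q_2}$. Lemma \ref{L7} completes the proof.
\end{proof}

\begin{remark}\label{R4}
Suppose that $\frac d{p_1}+\frac2{q_1}>1$ and $\frac d{p_2}+\frac2{q_2}>2$. Take $\beta\in(1,2)$ close to $2$, and delete the term containing $\mathbf e$ from \eqref{drift}. Then \eqref{mem} holds with $\gamma$ replaced by $1$. So $b\in\mL^{p_1}_{q_1}\cap\mL^{d+1}_{d+1}$ and $\dv b\in\mL^{p_2}_{q_2}$, and solutions exist from every point.

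Lemma \ref{L6} remains valid, since its proof involves only $x\cdot b$. Apply it along a nested sequence of intervals $I_k$ of level $k$. For any choice of solutions,
\[
\mP_{s,x}(|\omega_t|\le Ar_k)\ge c(1-\eps)^k,\qquad s<1,\quad|x|\le1,\quad t\in I_k,
\]
with $c>0$ independent of $k$. On the other hand, $\|\one_{B_{Ar_k}(0)}\|_1=C\lambda^{kd}$, and $\lambda^d<1-\eps$. Hence the operators $f\mapsto\mE^{\mP_{s,\cdot}}f(\omega_t)$ are not uniformly bounded on $L^1$, even for almost all $0\le s<t\le2$.
\end{remark}

\section{Appendix: the spaces $\widetilde\mL^p_q$ and $\widehat\mL^p_q$}

By a finite covering, replacing $\chi$ by the indicator function of $[0,1]\times B_1(0)$ changes $\nor\cdot\nor_{p;q}$ to an equivalent norm.

\begin{proposition}\label{PA}
Let $p,q\in[1,\infty]$.
\begin{enumerate}[\rm(i)]
\item If $q<\infty$, then $\mL^p_q\subset\widehat\mL^p_q$.
\item The spaces $\widetilde\mL^p_q$ and $\widehat\mL^p_q$ increase when $p$ or $q$ decreases. If $1\le\bar p<p$ and $1\le\bar q<q$, then $\widetilde\mL^p_q\subset\widehat\mL^{\bar p}_{\bar q}$.
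\item For all $N\ge0$ and $n\in\mathbb N$, we have $\nor(|f_n|-N)^+\nor_{p;q}\le\nor(|f|-N)^+\nor_{p;q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For almost every $t$, the norm $\|(|f(t)|-N)^+\|_p$ decreases to zero as $N\to\infty$, also when $p=\infty$. Apply dominated convergence in $t$.

(ii) The first assertion is H\"older's inequality on a bounded cylinder. For the second, choose $\nu>1$ with $\nu\bar p\le p$ and $\nu\bar q\le q$. Since $(|f|-N)^+\le N^{1-\nu}|f|^\nu$, we obtain
\[
\nor(|f|-N)^+\nor_{\bar p;\bar q}\le CN^{1-\nu}\nor f\nor_{p;q}^\nu .
\]

(iii) By Jensen's inequality, $(|f_n|-N)^+\le(|f|-N)^+*\varrho_n$. The claim follows from Minkowski's inequality and the translation invariance of the norm.
\end{proof}

\end{document}
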